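# The Deffuant model beyond one dimension: strong consensus and the threshold 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Deffuant model with uniform initial opinions has critical confidence bound $1/2$ on $\mathbb Z$. On $\mathbb Z^d$, $d\ge2$, the best known result was that neighbours asymptotically agree when the bound $\theta$ exceeds $3/4$. We prove that all opinions on $\mathbb Z^d$ converge almost surely to $1/2$ when $\theta>\min\{3/4,\ 1/2+O(d^{-1/2})\}$. The same holds on supercritical percolation clusters, where it is asymptotically sharp. On percolation clusters of graphs with small spectral radius, such as regular trees of large degree, we find the whole phase diagram: consensus holds if and only if $\theta\ge1/2$. Finally, weak and strong consensus are equivalent on every $\mathbb Z^d$ for every $\theta>1/2$.

## 1. Introduction

### The model

Let $G=(V,E)$ be an infinite, connected, simple, vertex-transitive, unimodular graph of finite degree $k$. Every Cayley graph of an infinite finitely generated group is an example. Declare each edge *open* independently with probability $p\in(0,1]$. The case $p=1$ is the model on $G$ itself.

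Fix $\mu\in(0,\frac12]$ and $\theta>0$. The initial opinions $\eta_0(v)$ are independent and uniform on $[0,1]$. Each edge has an independent Poisson clock of rate $1/k$; this choice only fixes the unit of time. An open edge is *blocked* if its two opinions differ by more than $\theta$. When an open, unblocked edge with opinions $(a,b)$ rings, they become
$$\big(a+\mu(b-a),\ b+\mu(a-b)\big).$$
Other rings have no effect.

Following [6], we say that an infinite open cluster

- reaches **strong consensus** if $\eta_t(v)\to\frac12$ at each of its vertices;
- reaches **weak consensus** if $\eta_t(u)-\eta_t(v)\to0$ along each of its edges;
- is **fragmented** if one of its edges is blocked at all large times.

### Previous results

On $\mathbb Z$, Lanchier [8] and Häggström [5] proved that the critical value is $1/2$. There is fragmentation below it and strong consensus above it. Simulations [4] suggest the same value on other graphs.

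For $d\ge2$, the best results I know are those of Häggström and Hirscher [6].

- Weak consensus holds for $\theta>3/4$ on $\mathbb Z^d$ and on its supercritical percolation cluster.
- On the cluster with $p<1$, strong consensus fails for $\theta<1/2$.

They also asked whether weak consensus can occur without convergence of the opinions. Strong consensus on $\mathbb Z^d$, $d\geq 2$, was known only for $\theta\ge1$, when the dynamics is linear (Elboim, Peres and Peretz [3]). Lanchier and Li [9] bounded the probability of consensus on finite graphs.

The water transport theorem of Häggström and Hirscher [7] explains the difficulty. The proofs on $\mathbb Z$ use vertices whose opinion stays near $1/2$ under every sequence of averaging moves. No other infinite connected quasi-transitive graph has such vertices.

### New results

**Theorem A (lattices).** *For each $p\in(0,1]$ there is a constant $C_p$ with the following property. Let $G=\mathbb Z^d$ with $d\ge2$ and $p>p_c(\mathbb Z^d)$. If*
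$$\theta>\min\Big\{\frac34,\ \frac12+\frac{C_p}{\sqrt{\mu d}}\Big\},$$
*then the infinite cluster almost surely reaches strong consensus.*

Combined with [6], this shows that for fixed $p<1$ and $\mu$ the threshold for strong consensus tends to $1/2$ as $d\to\infty$.

Let $\Pi$ be the transition operator of simple random walk on $G$, and let $\rho(G)$ be its norm on $\ell^2(V)$. For the $k$-regular tree, $\rho=2\sqrt{k-1}/k$.

**Theorem B (exact critical value).** *For each $p\in(0,1]$ there is $\rho_p>0$ such that, if $\rho(G)\le\rho_p$, then infinite clusters exist and the following hold for every $\mu$.*

1. *If $\theta\ge\frac12$, almost surely every infinite cluster reaches strong consensus.*
2. *If $\theta<\frac12$ and $p<1$, almost surely every infinite cluster is fragmented.*

To my knowledge, this is the first determination of the critical value on an infinite graph that is not a path. It includes the behaviour at the critical point.

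**Theorem C (weak consensus is strong).** *Let $G=\mathbb Z^d$, $d\ge1$, $p=1$ and $\theta>\frac12$. The following are equivalent.*

1. *Weak consensus holds almost surely.*
2. *$\mathbb E|\eta_t(0)-\frac12|<\theta-\frac12$ for some finite $t$.*
3. *Strong consensus holds almost surely.*

These theorems do not determine the critical value of $\mathbb Z^d$ for a fixed $d\ge2$. A window above $1/2$ remains, and I do not prove fragmentation below $1/2$ when $p=1$.

### Method

Energy dissipation, the main tool of [5, 6], bounds two things: how far opinion is transported, and the gradient of functions that do not see blocked edges. Section 3 combines these bounds in an iteration modelled on Widman's hole-filling trick. This gives polynomial decay of the energy and then almost sure convergence.

Section 4 uses a winding number, in the spirit of the Brezis–Nirenberg degree for maps of small mean oscillation. Sections 5 and 6 use the near-independence of neighbouring opinions in high dimension and on graphs with small spectral radius.

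## 2. Preliminaries

Put $x_t=\eta_t-\frac12$. The law of the process is invariant under $x\mapsto-x$. Fix a vertex $o$, and let $o'$ be an independent uniform neighbour of $o$ in $G$. Write $\omega(u,v)$ for the indicator that $uv$ is open.

The *input* consists of $\omega$, $x_0$ and the clocks. It is ergodic under $\mathrm{Aut}(G)$. A *field* is an $\mathrm{Aut}(G)$-equivariant family $f(v)$, or $F(u,v)$, of functions of the input. Unimodularity gives the mass-transport principle (see [11]):
$$\mathbb E\sum_vF(o,v)=\mathbb E\sum_vF(v,o)\qquad(F\ge0).$$
In particular, $o$ and $o'$ may be exchanged in expectations.

### Locality

Let $x_t^{(n)}(v)$ be the opinion at $v$ when the process is run only in the ball of radius $n$ about $v$. It can differ from $x_t(v)$ only if some path of $n+1$ edges ending at $v$ rings in order before time $t$. Counting paths gives
$$\mathbb P\big(x_t^{(n)}(v)\ne x_t(v)\big)\le \frac{t^{n+1}}{(n+1)!}.\tag{1}$$
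So for fixed $t$ and bounded $\varphi$, the field $\varphi(x_t)$ has summable covariances. Consequently, for deterministic summable weights $\gamma$,
$$\operatorname{Var}\sum_v\gamma(v)\varphi(x_t(v))\le C_{t,\varphi}\sum_v\gamma(v)^2.\tag{2}$$

### Energy

Define
$$a_t(u,v)=\omega(u,v)\,\big(x_t(v)-x_t(u)\big)\,\mathbf 1\{|x_t(v)-x_t(u)|\le\theta\},$$
$$D(t)=\mathbb E\,a_t(o,o')^2,\qquad \mathcal E(t)=\mathbb E\,x_t(o)^2,\qquad m(t)=\mathbb E|x_t(o)|.$$

Let $\varphi$ be Lipschitz. A ring of $uv$ changes $\varphi(x(u))$ by
$$\varphi\big(x(u)+\mu a(u,v)\big)-\varphi(x(u))=j(u,v)+h(u,v),$$
where $j$ is the antisymmetric part in $(u,v)$ and $h$ is the symmetric part. We have $|j|\le \operatorname{Lip}(\varphi)|a|$. Moreover:

- $h=0$ if $\varphi$ is linear;
- $h\le0$ if $\varphi$ is convex;
- $|h|\le\|\varphi''\|_\infty a^2$ if $\varphi\in C^2$.

Since $\mathbb Ej(o,o')=0$, we get $\frac{d}{dt}\mathbb E\varphi(x_t(o))=\mathbb Eh_t(o,o')$. Thus expectations of convex functions are nonincreasing, and
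$$\mathcal E(s)-\mathcal E(t)=\mu(1-\mu)\int_s^tD.\tag{3}$$

Every polynomial is a difference of convex functions. Hence the law of $x_t(o)$ converges weakly to a symmetric law $\nu$. Applying monotonicity to $(|x|-\frac12+2y)_+$ gives
$$\mathbb P\big(|x_t(o)|\ge\tfrac12-y\big)\le4y\qquad(y\ge0).\tag{4}$$

The next two lemmas follow ideas of [5, 6].

**Lemma 1.** *Almost surely, each open edge either is blocked at all large times or has opinion difference tending to zero.*

*Proof.* By (3), the sum of the squared jumps at a vertex has finite expectation. So the jumps tend to zero.

Whenever $|a_t(u,v)|\ge\varepsilon$, the edge $uv$ is the next edge at $u$ or $v$ to ring with conditional probability at least $1/(2k)$. This ring causes a jump of size at least $\mu\varepsilon$. The conditional Borel–Cantelli lemma therefore gives $a_t(u,v)\to0$.

Eventually the absolute difference lies in $[0,\theta/2)\cup(\theta,\infty)$, and the jumps are too small to move it between these two sets. ∎

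**Lemma 2.** *Let $p<1$ and $\theta<\frac12$, and suppose infinite clusters exist. Then with positive probability some infinite cluster does not reach strong consensus.*

*Proof.* Suppose otherwise, and put $\gamma=\frac12(\frac12-\theta)$. Closing all edges at a vertex of an infinite cluster leaves one of its neighbours in an infinite cluster. So for some neighbour $u$ of $o$ and some $T$, the following event has positive probability: $o$ is isolated, $u$ is in an infinite cluster, and $x_t(u)<\gamma$ for all $t\ge T$.

This event is independent of $x_0(o)$ and of the clock of $ou$. We may therefore also require that $x_0(o)>\frac12-\gamma$ and that $ou$ does not ring by time $T$.

Now open $ou$. The resulting event still has positive probability. No opinion is affected, since $ou$ is blocked from time $T$ onward. But $o$ now lies in an infinite cluster and $x_t(o)\not\to0$, a contradiction. ∎

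## 3. A finite-time criterion for strong consensus

**Proposition 3.** *Suppose that $p=1$, or that $G=\mathbb Z^d$ and $p>p_c$. Let $\mathcal C$ be the unique infinite cluster, and let $\delta=\theta-\frac12>0$. If*
$$\mathbb E\big[\,|x_T(o)|\ \big|\ o\in\mathcal C\big]<\delta\quad\text{for some }T,$$
*then $\mathcal C$ almost surely reaches strong consensus.*

In this section we set $x_t=0$ outside $\mathcal C$. The energy identities remain valid. By monotonicity we may assume $T\ge1$. Constants $C$ may depend on all fixed parameters and functions, including $T$.

The assumption $\theta>\frac12$ enters through one observation:
$$\text{both endpoints of a blocked edge satisfy }|x|>\delta.\tag{5}$$

### 3.1 Transport estimates

For vertex fields put $\|f\|^2=\mathbb Ef(o)^2$. For antisymmetric fields supported on open edges put $\|J\|^2=\mathbb EJ(o,o')^2$. Define
$$\nabla f(u,v)=\omega(u,v)(f(v)-f(u)),\qquad \operatorname{div}J(u)=\frac1k\sum_{v\sim u}J(u,v).$$
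Mass transport gives $\langle f,\operatorname{div}J\rangle=-\frac12\langle\nabla f,J\rangle$.

Let $S_\tau=\exp(\tau\operatorname{div}\nabla)$. This is the semigroup of the walk that crosses each open edge at rate $1/k$. It contracts the $L^1$ and $L^2$ norms of fields. The spectral theorem and duality give
$$\|f-S_\tau f\|\le\sqrt\tau\,\|\nabla f\|,\qquad \|S_\tau\operatorname{div}J\|\le\|J\|/\sqrt\tau.\tag{6}$$
If $\varphi$ is Lipschitz and takes a single value on $\{|x|\ge\delta\}$, then (5) gives
$$\|\nabla\varphi(x_t)\|^2\le CD(t).\tag{7}$$

For any Lipschitz $\varphi$, summing the changes at rings gives
$$\varphi(x_t)=\varphi(x_s)+\operatorname{div}J^\varphi_{s,t}+R^\varphi_{s,t}.\tag{8}$$
Here $J^\varphi_{s,t}(u,v)$ is $k$ times the sum of $j(u,v)$ over the rings of $uv$ in $(s,t]$. The term $R^\varphi_{s,t}(u)$ is the sum of $h$ over all rings at $u$ in that interval.

The field $J^\varphi_{s,t}$ equals $\int_s^tj$ plus a martingale of second moment $k\int_s^t\|j\|^2$. Hence
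$$\|J^\varphi_{s,t}\|^2\le C(t-s+1)\big(\mathcal E(s)-\mathcal E(t)\big).\tag{9}$$

For $\varphi\in C^2$ we also use the compensated form
$$\varphi(x_t)=\varphi(x_s)+\int_s^t\big(\operatorname{div}j_r+\bar h_r\big)\,dr+M_t.\tag{10}$$
Here $\bar h(u)=k^{-1}\sum_{v\sim u}h(u,v)$, and $M$ is a martingale with $\|M_t\|^2\le C\int_s^tD$.

Now put $t_n=2^nT$, $\mathcal E_n=\mathcal E(t_n)$, $q=2^{-1/4}$, and
$$b_n=q^n+\sum_{i<n}q^{n-i}(\mathcal E_i-\mathcal E_{i+1}).$$
Then $b_n\to0$. Choose $s_n\in[t_n,t_{n+1}]$ at which $D$ is at most its average over that interval. By (9),
$$\|J^\varphi_{T,s_n}\|\le C\sum_{i\le n}\sqrt{t_i(\mathcal E_i-\mathcal E_{i+1})}.$$
Together with (3) and Cauchy–Schwarz, this yields
$$s_nD(s_n)+\frac{\|J^\varphi_{T,s_n}\|^2}{s_n}\le Cb_{n+1}.\tag{11}$$

### 3.2 Decay of the energy

For $\alpha\in(0,\delta)$, let $\epsilon(t)=\|(S_t|x_T|-\alpha)_+\|^2$.

**Lemma 4.** *If $\epsilon(t)\to0$, then $\mathcal E(t)\to0$. If $\epsilon(t)=O(t^{-1/4})$, then $\mathcal E(t)=O(t^{-c})$ for some $c>0$.*

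*Proof.* Write $s=s_n$, $S=S_s$, $x=x_s$ and $B=b_{n+1}+\epsilon(s)$. Let $w=\min(|x|,\delta)$. Since $R^{|\cdot|}\le0$, equation (8) gives
$$w\le(w-Sw)+S|x_T|+S\operatorname{div}J^{|\cdot|}_{T,s}.$$
By (6), (7) and (11), we get $\|(w-\alpha)_+\|^2\le CB$. With $\beta=(\alpha+\delta)/2$, it follows that $\mathbb P(|x(o)|>\beta)\le CB$.

Choose a Lipschitz function $g$ that is the identity on $[-\beta,\beta]$ and vanishes outside $(-\delta,\delta)$. Then
$$\|x-g(x)\|^2\le CB,\qquad\|g(x)-Sg(x)\|^2\le CB.$$

Next,
$$Sx=Sx_0+S\operatorname{div}J^{\rm id}_{0,T}+S\operatorname{div}J^{\rm id}_{T,s}.$$
On an infinite connected graph of degree at most $k$, the standard Nash bound gives return probability at most $C_ks^{-1/2}$. The initial opinions are independent and centred given $\omega$, so $\|Sx_0\|^2\le Cs^{-1/2}$. With (6) and (11), this gives $\|Sx\|^2\le CB$.

Since
$$\|x\|\le2\|x-g(x)\|+\|g(x)-Sg(x)\|+\|Sx\|,$$
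we conclude that
$$\mathcal E_{n+1}\le C\big(b_{n+1}+\epsilon(s_n)\big).$$
This proves the first claim.

Under the second hypothesis, $\mathcal E_{n+1}\le Cb_{n+1}$. Put $u_n=\mathcal E_n+b_n$. The identity $b_{n+1}=q(b_n+\mathcal E_n-\mathcal E_{n+1})$ gives
$$u_n-u_{n+1}=(q^{-1}-1)b_{n+1}\ge c'u_{n+1}$$
for some $c'>0$. So $u_n$ decays geometrically. ∎

We now verify the second hypothesis of Lemma 4.

**The case $p=1$.** Take $\alpha\in(m(T),\delta)$. Then (2) and the return probability bound give $\epsilon(t)=O(t^{-1/2})$.

**The case $G=\mathbb Z^d$, $p<1$.** By the spectral theorem, $S_t|x_T|$ converges in $L^2$ to a field with zero gradient. By ergodicity, its value on $\mathcal C$ is $\mathbb E[|x_T(o)|\mid o\in\mathcal C]<\delta$. So Lemma 4 gives $\mathcal E(t)\to0$. To obtain a rate, we restart with $\alpha=\delta/2$ and a larger $T$.

Let $K_s$ be the semigroup of the rate-one simple random walk on $\mathcal C$. Barlow [2, Theorem 1, (0.5) and Lemma 1.1] proved the following, with positive constants depending only on $d$ and $p$. For $s\geq 1$, on $\{o\in\mathcal C\}$ and outside an event of probability at most $Ce^{-cs^{c'}}$,
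$$K_s(o,v)\le\begin{cases}Cs^{-d/2}e^{-c|v-o|_1^2/s},&|v-o|_1\le s,\\ Ce^{-c|v-o|_1},&|v-o|_1>s.\end{cases}$$
Write $f=|x_T|$. Outside the exceptional event,
$$kK_sf(o)\le C_1\sum_v\gamma_s(v)f(v)+Ce^{-cs}.$$
Here $C_1=C_1(d,p)$, and $\gamma_s$ is a deterministic probability vector with $\sum_v\gamma_s(v)^2\le Cs^{-d/2}$.

Bound $f$ by
$$\tilde f(v)=|\eta_T(v)-\tfrac12|\ \mathbf 1\{\text{the cluster of }v\text{ has at least }N\text{ vertices}\}.$$
Choose $T$, and then $N$, so large that $C_1\mathbb E\tilde f(o)<\delta/4$. By (1), the field $\tilde f$ has summable covariances. Since $d\ge 2$, it follows that
$$\|(kK_sf-\delta/2)_+\|^2\le C/s.$$

Let $\deg$ denote the degree in $\mathcal C$. The generator of $K$ is $(k/\deg)\operatorname{div}\nabla$. Therefore
$$f=\deg\cdot K_s(f/\deg)+\operatorname{div}J\le kK_sf+\operatorname{div}J,\qquad J=-k\int_0^s\nabla K_r(f/\deg)\,dr.$$
Clearly $\|J\|\le Cs$. Apply $S_t$, and use Jensen's inequality and (6). This gives $\epsilon(t)\le C(s^{-1}+s^2/t)$. Taking $s=t^{1/4}$ gives $\epsilon(t)=O(t^{-1/4})$.

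Thus $\mathcal E(t)=O(t^{-c})$ in both cases.

### 3.3 A maximal inequality

Choose an even $C^2$ function $\varphi\ge0$ that vanishes only at $0$ and is constant on $\{|x|\ge\delta\}$. Put $F_s=\varphi(x_s)$. We claim that, for $t=2^n$,
$$\mathbb E\sup_{t\le s\le2t}F_s(o)\le C(n+2)\sqrt{\mathcal E(t)}.\tag{12}$$

Write the identity as the sum of the $n+2$ operators
$$I-S_1,\qquad S_{2^{i-1}}-S_{2^i}\quad(1\le i\le n),\qquad S_t.$$
Assign them the time scales $\tau=1$, $\tau=2^i$ and $\tau=t$ respectively. Each such operator $Q$ satisfies
$$\frac1\tau\int_t^{2t}\|QF_s\|^2ds\le C\mathcal E(t),\qquad \tau\int_t^{2t}\|Q\operatorname{div}j_s\|^2ds\le C\mathcal E(t).\tag{13}$$
These bounds follow from (3), (6), (7) and $\|\operatorname{div}j\|\le\|j\|$. For the first bound with $Q=S_t$, use $\|F_s\|^2\le C\mathcal E(t)$ instead.

Divide $[t,2t]$ into intervals of length $\tau$. On each interval, use (10) to compare $QF_s(o)$ with its time average. Cauchy–Schwarz gives, with all fields evaluated at $o$,
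$$\sup_{[t,2t]}|QF_s|\le\Big(\frac1\tau\int_t^{2t}|QF_s|^2\Big)^{1/2}+\Big(\tau\int_t^{2t}|Q\operatorname{div}j_s|^2\Big)^{1/2}+\int_t^{2t}|Q\bar h_s|+2\sup_{[t,2t]}|QM_s|.$$

By (13), the first two terms have expectation at most $C\sqrt{\mathcal E(t)}$. The third has expectation at most $C\mathcal E(t)$. The kernel of $Q$ depends only on $\omega$, so $QM_s(o)$ is a martingale. Doob's inequality bounds the expectation of the last term by $C\sqrt{\mathcal E(t)}$. Summing over $Q$ proves (12).

The right side of (12) is summable in $n$. Hence $F_s(o)\to0$, and so $x_s(o)\to0$, almost surely. This proves Proposition 3. ∎

Taking $T=0$ in Proposition 3 gives strong consensus for $\theta>3/4$. For $p=1$, this conclusion holds on every graph $G$ considered here.

## 4. Proof of Theorem C

Proposition 3 shows that statement 2 implies statement 3, which trivially implies statement 1. Assume weak consensus. We keep the notation of Section 3 and take $o=0$.

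### Step 1: either $\nu$ is the point mass at $0$, or $\nu((-\delta,\delta))=0$

Let $\varphi\in C^2$ be supported in $(-\delta,\delta)$, and fix $T\ge1$. With $s=s_n$, equation (8) gives
$$\varphi(x_s)=(I-S_s)\varphi(x_s)+S_s\operatorname{div}J^\varphi_{T,s}+S_s\varphi(x_T)+S_sR^\varphi_{T,s}.$$
The first two terms tend to zero in $L^2$, by (6), (7) and (11). The third tends to $\mathbb E\varphi(x_T(o))$, by (2). The last has $L^1$ norm at most $C\int_T^\infty D$, with $C$ independent of $T$. Hence
$$\int\big|\varphi-\mathbb E\varphi(x_T(o))\big|\,d\nu\le C\int_T^\infty D.$$
Letting $T\to\infty$ shows that every such $\varphi$ is $\nu$-almost surely constant. Since $\nu$ is symmetric, the dichotomy follows.

In the first case $m(t)\to0$, so statement 2 holds. We now assume the second case and derive a contradiction.

### Step 2: the sign of $x_t(o)$ converges in probability

Choose a $C^2$ function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-\delta/2]$ and $\chi=1$ on $[\delta/2,\infty)$. Put
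$$Z_s(v)=\exp\big(2\pi i\chi(x_s(v))\big).$$
Then $Z_s(o)\to1$ in probability. By (5), $|\nabla Z_s|\le C|a_s|$. A passage of $x_s(o)$ across $[-\delta/2,\delta/2]$ makes $Z_s(o)$ wind once around the circle. We show that net winding at late times is unlikely.

Fix a small $\varepsilon>0$ and integers $T<t$. Constants below do not depend on $\varepsilon$, $T$ or $t$. Apply (10) to $Z$ from time $T$, and define
$$H(v)=\int_T^\infty\sum_{u\sim v}a_s(v,u)^2ds+\sup_{s\ge T}|M_s(v)|+\sum_{s>T}|x_s(v)-x_{s-}(v)|^2+|Z_T(v)-1|+|Z_t(v)-1|.$$
As $T\to\infty$, we have $\mathbb EH(o)\to0$ uniformly in $t$.

Let $\Lambda_\ell=[-\ell,\ell]^d\cap\mathbb Z^d$. By Wiener's maximal ergodic inequality, with probability at least $1-C\mathbb EH(o)/\varepsilon$,
$$\sum_{v\in\Lambda_\ell}H(v)\le\varepsilon|\Lambda_\ell|\qquad\text{for all }\ell\ge0.\tag{14}$$
Work on this event. For $\ell=1,2,4,\dots$, define
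$$\psi_\ell(v)=\ell^{-d}\prod_{i=1}^d\big(1-|v_i|/\ell\big)_+,\qquad z_\ell(s)=\sum_v\psi_\ell(v)Z_s(v).$$
The weights $\psi_\ell$ sum to one, and $|\nabla\psi_\ell|\le\ell^{-d-1}$. Also $z_1(s)=Z_s(o)$.

First, we claim that
$$|z_\ell(s)-z_\ell(s')|\le C\sqrt\varepsilon\qquad(s,s'\ge T,\ |s-s'|\le\ell^2).\tag{15}$$
By (14), the terms $\bar h$ and $M$ in (10) contribute at most $C\varepsilon$. Summation by parts and Cauchy–Schwarz bound the divergence term by
$$C\ell^{-d-1}(\ell^{d+2})^{1/2}(\varepsilon\ell^d)^{1/2}=C\sqrt\varepsilon.$$
This proves (15).

Second, by (14), every interval $[s,s+\ell^2]$ with $s\ge T$ contains a time at which the sum of $|\nabla Z|^2$ over the edges of $\Lambda_{2\ell}$ is at most $C\varepsilon\ell^{d-2}$. At that time, the Poincaré inequality on the cube shows that $Z$ has mean square deviation at most $C\varepsilon$ from its average over $\Lambda_{2\ell}$. Since $|Z|=1$, this and (15) give
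$$|z_\ell(s)|\ge1-C\sqrt\varepsilon,\qquad|z_\ell(s)-z_{2\ell}(s)|\le C\sqrt\varepsilon\qquad(s\ge T).\tag{16}$$

Consider the map $(n,s)\mapsto z_{2^n}(s)$ on the grid $\{0,\dots,N\}\times\{T,\dots,t\}$. Assign to each directed grid edge the principal argument of the ratio of its two values. By (15) and (16), these increments are $O(\sqrt\varepsilon)$. Their sum around a unit square is a small multiple of $2\pi$, so it is zero. Hence their sum around the boundary of the grid is zero.

On the sides $s=T$ and $s=t$, the values are within $C\varepsilon$ of $1$, by (14). If $T$ is large, then $|\mathbb EZ_s(o)-1|\le\varepsilon$ for all $s\ge T$. By (2), we can then choose $N$ so that, with probability at least $1-\varepsilon$, the values on the side $n=N$ are also within $2\varepsilon$ of $1$.

Along these three sides the increments telescope, with total $O(\varepsilon)$. So the total along the side $n=0$ is also $O(\varepsilon)$.

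On that side, the increment from $s$ to $s+1$ equals
$$2\pi\big(\chi(x_{s+1}(o))-\chi(x_s(o))\big).$$
Indeed, $Z(o)$ stays in a short arc during this interval by (15), and each jump of $\chi(x(o))$ is $O(\sqrt\varepsilon)$ by (14). We conclude that, for large $T$ and all integers $t>T$,
$$\mathbb P\big(|\chi(x_t(o))-\chi(x_T(o))|>C\varepsilon\big)\le2\varepsilon.$$

### Step 3: the contradiction

By Step 2, $\chi(x_t(v))$ converges in probability along the integers to a field $\sigma(v)$. Since $\nu$ is symmetric and gives no mass to $(-\delta,\delta)$, the variable $\sigma(o)$ is uniform on $\{0,1\}$.

Weak consensus forces $\sigma(u)=\sigma(v)$ for all neighbours. So $\sigma(o)$ is a nonconstant invariant random variable, which contradicts ergodicity. ∎

## 5. Decorrelation and the proof of Theorem A

From now on, constants $C$ depend only on $p$.

### 5.1 A mixing lemma

The first inequality below is a known correlation bound for factors of i.i.d. processes; see [1, 10]. We need it together with a percolation version and a local version.

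**Lemma 5.** *Let $f,g$ be square-integrable vertex fields, and let $\varrho=\rho(G)$. Then*
$$\big|\mathbb E[f(o)g(o')]-\mathbb Ef(o)\,\mathbb Eg(o)\big|\le\varrho\|f\|\|g\|,\tag{17}$$
$$\big|\mathbb E[f(o)g(o')\omega(o,o')]-p\,\mathbb Ef(o)\,\mathbb Eg(o)\big|\le6\varrho\|f\|\|g\|.\tag{18}$$
*On $\mathbb Z^d$, suppose that $f(v)$ and $g(v)$ depend only on the input in the ball of radius $n\ge1$ about $v$. Then both bounds hold with $\varrho=\sqrt{2n/d}$.*

*Proof.* Take the Hoeffding (Efron–Stein) orthogonal decomposition $f(u)=\sum_Af_A(u)$, where $A$ ranges over finite sets of independent input coordinates. Let $V(A)$ be the set of vertices that carry, or are incident to an edge carrying, a coordinate in $A$. Define $w_f\ge0$ by
$$w_f(u,z)^2=\sum_{A:\,z\in V(A)}\frac{\mathbb Ef_A(u)^2}{|V(A)|}.$$
By mass transport,
$$\sum_uw_f(u,o)^2=\sum_zw_f(o,z)^2\le\|f\|^2.$$
Orthogonality and Cauchy–Schwarz give
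$$|\operatorname{Cov}(f(u),g(v))|\le\sum_zw_f(u,z)w_g(v,z).\tag{19}$$
Average the right side over the neighbours $v$ of $u=o$. By mass transport, the average equals
$$\big\langle w_f(\cdot,o),\Pi w_g(\cdot,o)\big\rangle_{\ell^2(V)}\le\rho(G)\|f\|\|g\|.\tag{20}$$
This proves (17).

Now condition on the edge $e=uv$ being open. For $A\not\ni\omega_e$, the new $A$-component of $f(u)$ is $f_A(u)+f_{A\cup\{\omega_e\}}(u)$, evaluated at $\omega_e=1$. Its second moment is at most
$$p^{-1}\big(\mathbb Ef_A(u)^2+\mathbb Ef_{A\cup\{\omega_e\}}(u)^2\big).$$
For nonempty $A$ we have $|V(A\cup\{\omega_e\})|\le3|V(A)|$. So the conditional covariance is bounded in absolute value by $3/p$ times the right side of (19).

The conditional mean of $f(u)$ differs from its mean by at most $(\mathbb Ef_{\{\omega_e\}}(u)^2/p)^{1/2}$. Averaged over the edges at $u$, the square of this difference is at most $\|f\|^2/(pk)$. The same holds for $g$.

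Hence the left side of (18) is at most $(3\varrho+3k^{-1/2})\|f\|\|g\|$. Finally, $\rho(G)\ge\|\Pi\mathbf 1_{\{o\}}\|_2=k^{-1/2}$.

In the local case, both vectors in (20) are supported in the $\ell^1$ ball of radius $n$. Each vertex of this ball has at most $n$ neighbours closer to the centre and at most $2d$ farther away. So the adjacency matrix of the ball is $B+B^{\mathsf T}$, where $\|B\|\le\sqrt{2dn}$ by Schur's test. The restriction of $\Pi$ therefore has norm at most $\sqrt{2n/d}$. This number is also at least $k^{-1/2}$. ∎

Say that time $t$ is **$\varrho$-mixing** if, for all Borel sets $I,I'$,
$$\mathbb P\big(x_t(o)\in I,\ x_t(o')\in I',\ oo'\text{ open}\big)\ge p\alpha\alpha'-6\varrho\sqrt\alpha-10\varrho^2,\tag{21}$$
where $\alpha=\mathbb P(x_t(o)\in I)$ and $\alpha'=\mathbb P(x_t(o)\in I')$. By (18), every time is $\rho(G)$-mixing.

### 5.2 Mixing forces dissipation

**Lemma 6.** *There are $C,\varrho_0>0$, depending only on $p$, with the following property. Suppose $\theta\ge\frac12$ and $t\ge t_\circ:=1/(100\mu)$, and suppose $t$ is $\varrho$-mixing with $\varrho\le\varrho_0$. Then, with $D=D(t)$,*
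$$\mathbb P\big(|x_t(o)|>s+C\sqrt D\big)\le C\Big(\frac D{s^2}+\sqrt D+\varrho^2\Big)\qquad(s>0),\tag{22}$$
$$m(t)\le C\big(\sqrt D+\varrho^2\big).\tag{23}$$

*Proof.* **A definite fraction of opinions is moderate.** With probability $p/100$, the edge $oo'$ is open, $x_0(o)\in[\frac1{10},\frac15]$ and $x_0(o')\in[-\frac15,-\frac1{10}]$.

Each ring moves an opinion by at most $\mu$. By Markov's inequality, each endpoint has more than $1/(20\mu)$ rings by time $t_\circ$ with probability at most $1/5$. Thus at any time up to $t_\circ$, with probability at least $p/200$, the edge is open and
$$x(o)\in[\tfrac1{20},\tfrac14],\qquad x(o')\in[-\tfrac14,-\tfrac1{20}].$$

Such an edge is unblocked. Its update replaces $|x(o)|+|x(o')|$ by
$$\max\big\{|x(o)+x(o')|,\ (1-2\mu)|x(o)-x(o')|\big\},$$
a decrease of at least $\mu/5$. Therefore $m'\le-(\mu/10)(p/200)$ on $[0,t_\circ]$.

Put $c=p/(2\cdot10^5)$. For $t\ge t_\circ$ we obtain $m(t)\le\frac14-c$. Writing $X=x_t(o)$, Markov's inequality gives
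$$\mathbb P(|X|\le\tfrac14)\ge4c.$$

**A definite fraction is close to zero.** Put $y=\sqrt D/(c\sqrt p)$. Choose $\varrho_0$ with $6\varrho_0+10\varrho_0^2\le pc^2$. By symmetry, $\mathbb P(-\frac14\le X\le0)\ge2c$.

Suppose that $\mathbb P(y<X\le\frac14)\ge c$. By (21), with probability at least $pc^2$ the edge $oo'$ is open and has difference in $(y,\frac12]$. Then $D>pc^2y^2=D$, which is impossible. By symmetry again,
$$\mathbb P(|X|\le y)\ge2c.$$

**Almost all opinions are close to zero.** Apply (21) with
$$I=\{x:\ y+s<|x|\le\tfrac12-y\},\qquad I'=[-y,y].$$
An open edge between these sets is unblocked and has difference greater than $s$. Hence
$$D/s^2\ge2pc\alpha-6\varrho\sqrt\alpha-10\varrho^2\ge pc\alpha-C\varrho^2.$$
By (4), the remaining event $\{|X|>\frac12-y\}$ has probability at most $4y$. This proves (22).

To obtain (23), integrate (22) over $s\in[\sqrt D,1]$ and bound the probability by $1$ for smaller $s$. ∎

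### 5.3 Proof of Theorem A

The range $\theta>3/4$ was settled in Section 3. We show that, for all $\theta\ge\frac12$,
$$m(t_*)\le\frac C{\sqrt{\mu d}},\qquad\text{where }t_*=\sqrt{d/\mu}.\tag{24}$$
By enlarging $C$, we may assume that $\mu d$ exceeds a large constant.

Put $n=\lceil6t_*\rceil$ and $\varrho^2=2n/d$. Then $\varrho^2\le14/(\mu t_*)=14/\sqrt{\mu d}$. In particular $\varrho\le\varrho_0$, and also $t_*\ge t_\circ$.

For $t\le t_*$, the error probability in (1) is at most $2^{-n}\le1/d\le\varrho^2$. Apply the local form of (18) to the indicators of $\{x_t^{(n)}\in I\}$ and $\{x_t^{(n)}\in I'\}$. Replacing $x_t^{(n)}$ by $x_t$ costs at most $10\varrho^2$. So every time $t\le t_*$ is $\varrho$-mixing.

Let $t_\circ\le t\le t_*/2$. By (3) and $\mathcal E\le m/2$, some $s\in[t,2t]$ satisfies $D(s)\le m(t)/(\mu t)$. By (23),
$$m(2t)\le m(s)\le C\sqrt{\frac{m(t)}{\mu t}}+C\varrho^2\le\frac{m(t)}4+\frac{C'}{\mu t}.$$
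Thus $U(t)=\mu t\,m(t)$ satisfies $U(2t)\le U(t)/2+2C'$. Since $U\le1$ on $[t_\circ,2t_\circ]$, iteration gives $U(t_*)\le1+4C'$. This is (24).

The probability $\mathbb P(o\in\mathcal C)$ is nondecreasing in $d$. So it is bounded below by a positive constant depending only on $p$, over all $d$ with $p>p_c(\mathbb Z^d)$. Therefore
$$\mathbb E\big[|x_{t_*}(o)|\ \big|\ o\in\mathcal C\big]\le C_p/\sqrt{\mu d}.$$
Proposition 3 completes the proof. ∎

## 6. Proof of Theorem B

Write $\rho=\rho(G)$, and assume $\rho\le p^2/96$.

We use the indistinguishability theorem of Lyons and Schramm, in its version with scenery [11, Theorem 3.3 and Remark 3.4]. Together with ergodicity it gives the following.

> For any invariant measurable property of a cluster, possibly depending on the whole input, either almost surely all infinite clusters have it, or almost surely none do.

Let $\kappa$ be the probability that the cluster of $o$ is finite. Divide the finite clusters into two classes according to the sign of the sum of $x_0$ over the cluster. Each class contains $o$ with probability $\kappa/2$, and no open edge joins the two classes. So (18) gives $p(\kappa/2)^2\le6\rho\,\kappa/2$. Hence
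$$\kappa\le12\rho/p\le p/8.\tag{25}$$
In particular, infinite clusters exist.

**Lemma 7.** *For any $\theta>0$, suppose that $\nu(\{0\})>1-p/16$. Then with positive probability $o$ lies in an infinite cluster and $x_t(o)\to0$.*

*Proof.* A blocked edge has an endpoint with $|x|\ge\theta/2$. So the probability that $oo'$ is blocked at all large times is at most $2\nu(|x|\ge\theta/2)<p/8$.

Call an open edge *good* if it lies in an infinite cluster and is unblocked at all times $t\ge T$. By Lemma 1 and (25), we can fix $T$ so that $\mathbb P(oo'\text{ is good})>p/2$.

In successive rounds, delete every vertex that has fewer than $pk/4$ good edges to remaining vertices. Let $W$ be the set of vertices never deleted. Each vertex of $W$ has at least $pk/4$ good edges into $W$.

We claim that $\mathbb P(o\in W)>0$. Otherwise, almost surely every vertex is deleted. Let each vertex send unit mass along each good edge whose other endpoint was present at the start of its deletion round. Each vertex sends less than $pk/4$, and each good edge carries mass in at least one direction. Mass transport then gives $k\,\mathbb P(oo'\text{ is good})\le pk/2$, a contradiction.

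Fix $\varepsilon>0$ and consider the field
$$f_t=(|x_t|-\varepsilon)_+\mathbf 1_W.$$
For large $t$ we have $\mathbb P(f_t(o)>0)\le p/16$. By (17) and Cauchy–Schwarz,
$$\mathbb Ef_t(o)f_t(o')\le(p/16+\rho)\|f_t\|^2\le\frac p8\|f_t\|^2.$$
Therefore, for all large $t$,
$$D(t)\ge\mathbb E\big[(f_t(o)-f_t(o'))^2;\ oo'\text{ good},\ o,o'\in W\big]\ge\frac p2\|f_t\|^2-\frac p4\|f_t\|^2.$$
Since $D$ is integrable, almost surely on $\{o\in W\}$,
$$\int_0^\infty(|x_t(o)|-\varepsilon)_+^2\,dt<\infty.$$

Whenever $|x_t(o)|\ge2\varepsilon$, no edge at $o$ rings during the next unit of time with conditional probability $e^{-1}$. By the conditional Borel–Cantelli lemma, the integral diverges almost surely on $\{\limsup_t|x_t(o)|>2\varepsilon\}$. Since $\varepsilon$ was arbitrary, $x_t(o)\to0$ almost surely on $\{o\in W\}$. ∎

**Proof of part 1.** Let $\theta\ge\frac12$ and $\rho\le\varrho_0$. Apply (22) along times $t\to\infty$ with $D(t)\to0$, and then let $s\downarrow0$. This gives
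$$\nu(\{0\})\ge1-C\rho^2.$$
So Lemma 7 applies if $\rho_p$ is small enough.

Suppose that $x_t(u)\to0$ and that an open edge $uv$ is blocked at all large times. Since $\theta\ge\frac12$, this forces $|x_t(v)|\to\frac12$. That event has probability zero, by (4) and Fatou's lemma. By Lemma 1, convergence to zero therefore spreads along every open edge.

Hence with positive probability some infinite cluster reaches strong consensus. By indistinguishability, almost surely all do.

**Proof of part 2.** Let $\theta<\frac12$ and $p<1$, and suppose the claim fails. By indistinguishability, almost surely no infinite cluster is fragmented. By Lemma 1, all of them reach weak consensus.

Fix $s>0$, and apply (18) to
$$f(v)=\mathbf 1\{x_t(v)>s\},\qquad g(v)=\mathbf 1\{x_t(v)\le0,\ v\text{ lies in an infinite cluster}\}.$$
By symmetry and (25), $\mathbb Eg(o)\ge\frac14$. Weak consensus gives $\mathbb E[f(o)g(o')\omega(o,o')]\to0$. Hence
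$$\limsup_{t\to\infty}\mathbb P(x_t(o)>s)\le(24\rho/p)^2.$$
Letting $s\downarrow0$ and using symmetry, we again get $\nu(\{0\})\ge1-C\rho^2$. So Lemma 7 applies if $\rho_p$ is small enough.

Weak consensus spreads convergence to zero throughout an infinite cluster. By indistinguishability, almost surely every infinite cluster reaches strong consensus. This contradicts Lemma 2. ∎
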